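# Σ₁-absoluteness with parameter ω₁ has the strength of a Woodin cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that every Σ₁ statement about ω₁ which can be forced without collapsing ω₁ is true. We prove that there is an inner model with a Woodin cardinal, and that this bound is exact. The same holds for the Maximality Principle for ω₁-preserving forcing with integer parameters. It follows that Friedman's Strong Inner Model Hypothesis implies an inner model with a Woodin cardinal, as Friedman, Welch and Woodin predicted. Its instance with the single parameter ω₁ already suffices.

## 1. Introduction

Jensen's coding theorem says that every countable transitive model of ZFC has an outer model of the form $L[x]$ with $x$ a real. Shelah and Stanley [SS] develop its combinatorial apparatus from two ingredients, squares and covering. Combined with the determinacy given by a Woodin cardinal, coding produces universes that are maximal among their outer models. We use squares and covering to show that, once ω₁ is allowed as a parameter, the Woodin cardinal is necessary.

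We consider the following principles.

* **LA(ω₁)** (Lévy absoluteness). If $\psi(v)$ is a parameter-free Σ₁ formula and some ω₁-preserving set forcing forces $\psi(\omega_1)$, then $\psi(\omega_1)$ holds. This is a single sentence, expressed using Σ₁ truth. Equivalently, it is a scheme in which integer parameters are allowed.
* **MP(ω).** This is the scheme saying, for any formula $\psi$ and $n<\omega$: if some ω₁-preserving forcing makes $\psi(n)$ true in all further ω₁-preserving extensions, then $\psi(n)$ holds. It implies LA(ω₁).
* **SIMH** (Friedman [F]). Let $V$ be a countable transitive model. A parameter $p$ is *absolute* if one formula defines it in all outer models with the same cardinals up to the hereditary cardinality of $p$. SIMH says that a statement about an absolute $p$ which holds in an inner model of such an outer model holds in an inner model of $V$. The case $p=\emptyset$ is the Inner Model Hypothesis, IMH. The case $p=\omega_1$ implies LA(ω₁).

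**Previous results.** Friedman, Welch and Woodin [FWW] proved that the full SIMH implies an inner model with a strong cardinal, using singular cardinals as parameters. They wrote that this can likely be improved to a Woodin cardinal. They also record an observation of Asperó and Friedman: SIMH for the parameter ω₁ is consistent relative to a Woodin cardinal with an inaccessible above it.

Gappo and Lietz [GL] study the strengthening of MP(ω) which allows all countable ordinals as parameters. They obtain an upper bound at the level of one Woodin cardinal, and a lower bound of a Ramsey cardinal.

**New results.**

**Theorem 1 (ZFC).** There is a Σ₁ formula $\varphi(n,v)$ such that, if there is no inner model with a Woodin cardinal, then:

(a) for every $n<\omega$, some ω₁-preserving set forcing forces $\varphi(n,\omega_1)$;

(b) for some $n<\omega$, $\varphi(n,\omega_1)$ is false.

Hence LA(ω₁) implies that there is an inner model with a Woodin cardinal.

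**Theorem 2.** Over ZFC, the following are equiconsistent: a Woodin cardinal; LA(ω₁); MP(ω).

**Corollary 3.** SIMH for the parameter ω₁ implies that there is an inner model with a Woodin cardinal. The full SIMH implies lightface $\Delta^1_2$-determinacy.

Thus the lower bound of [GL] rises from a Ramsey cardinal to a Woodin cardinal, even for the Σ₁ fragment. The strength of SIMH for ω₁ is determined up to one inaccessible cardinal. We do not settle the consistency of the full SIMH or the exact strength of the parameter-free IMH.

**Method.** The formula $\varphi(n,\omega_1)$ says that a certain mouse carries a club on which all walks along its square sequence have more than $n$ steps. Each instance is forceable, but one mouse cannot carry such clubs for all $n$. The main difficulty is that a Σ₁ formula cannot refer to the core model, so different $n$ may have different witnesses. Sections 4 and 5 isolate a class of mice, any two of which have a common iterate, and for which membership can be forced to have a Σ₁ witness.

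The use of countably many separately forceable clubs follows [FWW]. Walks are due to Todorcevic [T], and Lemma 2.1 is a variant of his unboundedness theorem. Stability is adapted from [JS]. Collapsing and then specializing a tree is Baumgartner's method, which Claverie and Schindler [CS] applied to mice.

## 2. Clubs on which all walks are long

A *C-sequence* is a sequence $\langle C_\beta:\beta<\gamma\rangle$ with $C_0=\emptyset$, $C_{\beta+1}=\{\beta\}$, and $C_\beta$ club in $\beta$ for limit $\beta$. It is *coherent* if $C_\alpha=C_\beta\cap\alpha$ whenever $\alpha<\beta$ is a limit point of $C_\beta$. A *$\lambda$-square sequence* is a coherent C-sequence whose terms have order type at most $\lambda$. A *thread* is a club $T\subseteq\gamma$ with $T\cap\alpha=C_\alpha$ for all limit points $\alpha<\gamma$ of $T$.

The length of the walk from $\beta$ down to $\alpha$ is defined by
$$\rho(\alpha,\alpha)=0,\qquad \rho(\alpha,\beta)=\rho(\alpha,\min(C_\beta\setminus\alpha))+1\quad(\alpha<\beta).$$

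In this section, $\operatorname{cf}\gamma=\omega_1$ and $C$ is a coherent C-sequence of length $\gamma$ with no thread.

**Lemma 2.1.** Let $S\subseteq\gamma$ be unbounded and $n<\omega$. There is $\alpha<\gamma$ such that for every $\eta<\gamma$, some $\beta\in S$ above $\eta$ satisfies $\rho(\xi,\beta)>n$ for all $\xi\in(\alpha,\eta]$.

*Proof.* We first show:

(∗) There is $\alpha_0$ such that for every $\eta$, some $\beta\in S$ above $\eta$ has $C_\beta\cap(\alpha_0,\eta]=\emptyset$.

Otherwise there is a continuous increasing sequence $\langle a_i:i<\omega_1\rangle$, cofinal in $\gamma$, such that $C_\beta$ meets $(a_i,a_{i+1}]$ whenever $\beta\in S$ and $\beta>a_{i+1}$. For limit $i$ and $\beta\in S$ above $a_i$, coherence gives $C_{a_i}=C_\beta\cap a_i$. The union of these $C_{a_i}$ is a thread, a contradiction.

Now argue by induction on $n$, for all $S$ at once. The case $n=0$ is trivial. For the step, take $\alpha_0$ from (∗). For each $\eta>\alpha_0$ choose a witness $\beta_\eta$, and let
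$$\beta'_\eta=\min(C_{\beta_\eta}\setminus(\alpha_0+1))>\eta.$$
For $\alpha_0<\xi\le\beta'_\eta$ we have $\rho(\xi,\beta_\eta)=\rho(\xi,\beta'_\eta)+1$. If $\alpha_1$ works for $n$ and the unbounded set $\{\beta'_\eta:\eta>\alpha_0\}$, then $\max(\alpha_0,\alpha_1)$ works for $n+1$ and $S$. ∎

**Proposition 2.2.** For each $n$, some ω₁-preserving forcing adds a club $E\subseteq\gamma$ such that $\rho(\alpha,\beta)>n$ for all $\alpha<\beta$ in $E$.

*Proof.* Fix a club $F\subseteq\gamma$ of order type $\omega_1$ and a large regular $\theta$. For countable $X\prec H_\theta$ containing $F$ and $C$, let $\delta_X=\sup(X\cap\gamma)$. Then $X\cap F=F\cap\delta_X$.

We claim that club many $X$ have the following property:

(†) For every $f:\gamma\to\gamma$ in $X$ and every $\zeta\in X\cap\gamma$, there is $\alpha\in X\cap F$ above $\zeta$ such that $\rho(\xi,\delta_X)>n$ for all $\xi\in(\alpha,f(\alpha)]$.

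Otherwise, by pressing down, one pair $(f,\zeta)$ is a counterexample for stationarily many $X$. Apply Lemma 2.1 to the set of their $\delta_X$. Increase the resulting $\alpha$ so that $\alpha\in F$ and $\alpha>\zeta$, and put $\eta=\max(\alpha,f(\alpha))$. We obtain one of these $X$ with $\delta_X>\eta$ and $\rho(\xi,\delta_X)>n$ on $(\alpha,f(\alpha)]$. Since $\alpha\in F\cap\delta_X\subseteq X$, this is a contradiction.

Let $\mathbb P$ consist of the nonempty closed bounded subsets of $F$, ordered by end-extension. It is σ-closed and adds a club $G\subseteq F$. We show that
$$S=\{\delta\in\operatorname{Lim}G:\ \{\xi\in G\cap\delta:\rho(\xi,\delta)\le n\}\text{ is bounded in }\delta\}$$
is stationary in $V[G]$.

Let $p_0\in\mathbb P$ and let $\dot D$ name a club. Take $X$ satisfying (†) and containing $\mathbb P,p_0,\dot D$. List the dense open sets in $X$ as $\langle O_k:k<\omega\rangle$.

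Suppose $p_k\in X$ is given. Working in $X$, choose for each $\alpha\in F$ above $\max p_k$ a condition $q_\alpha\in O_k$ extending $p_k\cup\{\min(F\setminus(\alpha+1))\}$. Apply (†) with $f(\alpha)=\max q_\alpha$ and $\zeta=\max p_k$, and let $p_{k+1}=q_\alpha$ for the resulting $\alpha$. Every $\xi\in p_{k+1}\setminus p_k$ has $\rho(\xi,\delta_X)>n$. So $\bigcup_kp_k\cup\{\delta_X\}$ is a condition forcing $\delta_X\in\dot D\cap S$.

In $V[G]$, identify $F$ with $\omega_1$. Fodor's lemma gives a stationary $S'\subseteq S$ on which one bound $\zeta$ works. We may assume $\min S'>\zeta$. Then $\rho>n$ on pairs from $S'$. Finally, shoot a club through $S'$, which preserves $\omega_1$ [BHK]. ∎

## 3. Background on mice

**In Sections 3–6, assume that there is no inner model with a Woodin cardinal.**

Premice are those of [MS, S1]. We write $o(M)$ for the height of $M$, $M|\alpha$ for its level of height $\alpha$, and $M\Vert\alpha$ for that level without its top extender. *Iterable* means iterable for normal trees of all set lengths.

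Call $M$ *small* if it is a passive 1-small premouse satisfying ZFC⁻ (with Collection), with a largest cardinal $\lambda^M$ and no Woodin cardinals. An embedding $j:M\to N$ is *cofinal* if $j[o(M)]$ is cofinal in $o(N)$.

We use the following known facts.

**(F1) The core model** [JS, Theorem 1.1]. There is an iterable proper class premouse $K\models\mathrm{ZFC}$ such that $\lambda^{+K}=\lambda^+$ for every singular cardinal $\lambda$. By our assumption, $K|\gamma$ is small for every successor cardinal $\gamma$ of $K$.

**(F2) Square** [SZ]. $K\models\square_\lambda$ for every infinite $K$-cardinal $\lambda$. See [Fu] for the translation between indexing schemes.

**(F3) Condensation** [S1, Theorem 5.1]. Let $N$ be a level of $K$, and let $\pi:H\to N$ be fully elementary with critical point $\alpha=\rho_\omega(H)$. If $\alpha$ indexes no extender of $N$, then $H$ is a level of $N$. If $\alpha$ indexes $E$, then $H$ is a level of $\operatorname{Ult}_0(N\Vert\alpha,E)$.

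**(F4) Iteration trees** [MS, S1]. Any two iterable small premice have normal iterates, one of which is reached without dropping and is an initial segment of the other. In a normal tree on a small premouse, with models $R_\xi$ and extenders $E_\xi$, the following hold.

* (a) If $\eta<\xi$, then $R_\eta\Vert\operatorname{lh}E_\eta=R_\xi\Vert\operatorname{lh}E_\eta$. If also $\operatorname{lh}E_\eta<o(R_\xi)$, then $\operatorname{lh}E_\eta$ is a cardinal of $R_\xi$.
* (b) If $E$ is applied to $R_\xi$ without dropping, then $\mathcal P(\operatorname{crit}E)\cap R_\xi\subseteq R_\xi|\operatorname{lh}E_\xi$. Moreover, each component measure $E_b$ is definable over $R_\xi$ from parameters.
* (c) Let $\nu=\sup_{\eta<\xi}\operatorname{lh}E_\eta$. If the branch to $R_\xi$ does not drop and has embedding $j$, then every element of $R_\xi$ has the form $j(f)(a)$ with $a\in[\nu]^{<\omega}$. If the branch drops, then for some $k$, $R_\xi$ is $k$-sound and is the $r\Sigma_{k+1}$-hull of $\nu$ and finitely many parameters.

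**(F5) Active levels** [S1, §2]. If $N$ is active with critical point $\kappa$, then $\kappa^{+N}<o(N)$. The top extender is coded by an amenable predicate, relative to which there is a Σ₁ cofinal map from $\kappa^{+N}$ to $o(N)$.

**(F6) Iterability** (see [S2] and [JS, §2]). There is a fixed $\Pi^1_2$ condition $I$ such that a small $M$ is iterable if and only if every countable $N$ elementarily embeddable in $M$ satisfies $I$.

We recall the reason for (F6). For a tree $\mathcal T$ of limit length, let $Q(\mathcal T)$ be the least level of $L[\mathcal M(\mathcal T)]$ which projects below $\delta(\mathcal T)$ or defines a failure of its Woodinness. On a small premouse, the only possible strategy chooses the unique cofinal branch whose model extends $Q(\mathcal T)$. The condition $I$ says that this strategy does not fail on a countable tree. Any failure reflects to a countable hull.

Call $M$ *good* if it satisfies the right-hand side of (F6). Let $S(M,\kappa)$ be the tree searching for a countable $N$, an elementary embedding $N\to M$, and a branch of the Shoenfield tree on $\kappa$ witnessing $\neg I(N)$. For any $\kappa\ge\omega_1$, $M$ is good exactly when $S(M,\kappa)$ is well-founded. Thus **goodness is absolute between $K$, $V$ and generic extensions, and is Σ₁ in the parameter ω₁.**

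## 4. Minimal mice and their uniqueness

Let $M$ be small and $\lambda=\lambda^M$. A *measure of $M$* is some $U\in M$ which $M$ regards as a countably complete ultrafilter, possibly principal, on a set $A$. The sets whose power set exists in $M$ are those of size less than $\lambda$, so $|A|^M<\lambda$.

We write $Z\in U$ to mean $Z\cap A\in U$, and we identify measures with the same large sets. Formally, one uses the $<_M$-least representative.

Call $M$ **stable** if for every measure $U$ of $M$ on $A$, every $f:A\to\lambda$ in $M$ is bounded below $\lambda$ on a set in $U$. This is a first-order property of $M$.

If $U$ concentrates on partial functions from $\lambda$ to the ordinals, let $U{\restriction}\alpha$ be its image under the map $g\mapsto g\cap(\lambda\times\alpha)$.

**Definition.** A **collapsing system** for $M$ is a sequence $\langle U_\alpha:\alpha<o(M)\rangle$ of such measures which satisfies $U_\alpha=U_\beta{\restriction}\alpha$ for $\alpha\le\beta$ and is not eventually constant. The sequence need not be definable over $M$. We call $M$ **firm** if it has no collapsing system.

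Having a collapsing system is upward absolute. Principal measures give the following criterion.

(‡) If $g$ is a partial function from $\lambda$ cofinally into $o(M)$, and $g\cap(\lambda\times\alpha)\in M$ for all $\alpha<o(M)$, then $M$ is not firm.

So if $M$ is firm, then $\operatorname{cf}o(M)>\omega$. Moreover, a $\lambda$-square sequence of length $o(M)$ whose terms lie in $M$ has no thread. Indeed, a thread would have order type at most $\lambda$, and its enumeration would satisfy (‡).

Write $N\sqsubset M$ if $N=\operatorname{Ult}(M,U)|\delta$, where $U$ is a measure of $M$ with well-founded ultrapower and $\delta<o(\operatorname{Ult}(M,U))$ is a successor cardinal of that ultrapower.

**Definition.** $M$ is **minimal** if it is small, iterable, stable and firm, and no stable $N\sqsubset M$ is firm.

**Lemma 4.1.** Let $M$ be small and stable, and let $j:M\to R$ be the embedding along a non-dropping branch of a normal tree. Then $j$ is elementary and cofinal. For every measure $W$ of $R$,
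$$j^{-1}W=\{Z\in M:j(Z)\in W\}$$
is a measure of $M$.

*Proof.* Elementarity and cofinality follow from Łoś's theorem for models of ZFC⁻. In particular, all models on the branch are small and stable.

Call an elementary $j:M\to R$ *close* if it is continuous at $\lambda^M$ and $j^{-1}W$ is a measure of $M$ for every *principal* measure $W$ of $R$.

Suppose $j$ is close, and let $W$ be any measure of $R$. Let $U$ be the pullback of the principal measure at the point $W$. By continuity there is $\kappa<\lambda^M$ such that $U$ concentrates on a set $A$ of measures, each on a set of size at most $\kappa$, with $|A|^M<\lambda^M$. Then
$$Z\in j^{-1}W\iff\{w\in A:Z\in w\}\in U.$$
This defines in $M$ a countably complete ultrafilter on a set of size less than $\lambda^M$. So close maps satisfy the conclusion of the lemma. It follows that compositions of close maps are close. Closeness also passes to direct limits.

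It remains to consider one step $e:R'\to\operatorname{Ult}(R',E)$ on the branch. Since $R'$ is passive, (F4b) shows that $\mathcal P(\operatorname{crit}E)^{R'}\in R'$. By (F4b) and Separation, each $E_b$ is a measure of $R'$. The principal measure at $e(f)(b)$ pulls back to the image of $E_b$ under $f$. Stability of $R'$ gives continuity at $\lambda^{R'}$. So $e$ is close. ∎

**Lemma 4.2.**

(a) If $k:P\to Q$ is a cofinal elementary map between small premice and $Q$ is firm, then $P$ is firm.

(b) If $j:M\to R$ is as in Lemma 4.1 and $M$ is firm, then $R$ is firm.

*Proof.* (a) Let $\langle U_\alpha\rangle$ be a collapsing system for $P$. Put $W_\beta=k(U_\alpha){\restriction}\beta$ for any $\alpha$ with $k(\alpha)\ge\beta$. These measures cohere, and $W_{k(\alpha)}=k(U_\alpha)$. So they form a collapsing system for $Q$.

(b) Let $\langle W_\beta\rangle$ be a collapsing system for $R$, and put $U_\alpha=j^{-1}W_{j(\alpha)}$. By Lemma 4.1 these are measures of $M$, and they cohere. Given $\alpha$, there is $\beta>\alpha$ such that $W_{j(\beta)}$ concentrates on functions whose range is not contained in $j(\alpha)$. Then $U_\beta$ concentrates on functions whose range is not contained in $\alpha$, so $U_\beta\neq U_\alpha$. ∎

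**Lemma 4.3.** Let $Q$ be small, $\delta=o(Q)$ and $\lambda=\lambda^Q$. Let $\mathfrak A$ be a passive premouse expanded by an amenable predicate, with $\mathfrak A\Vert\delta=Q$. Assume that $\delta=o(\mathfrak A)$ or $\delta$ is a cardinal of $\mathfrak A$. If a partial function $h$ from $\lambda$ cofinally into $\delta$ is Σ₁ over $\mathfrak A$ in parameters, then $Q$ is not firm.

*Proof.* For $\eta<o(\mathfrak A)$, let $h_\eta$ be the part of $h$ witnessed in the $\eta$-th level of the $S$-hierarchy of $\mathfrak A$. By amenability, every proper initial segment of $\langle h_\eta\rangle$ belongs to $\mathfrak A$. Since $\delta$ is either $o(\mathfrak A)$ or $\lambda^{+\mathfrak A}$, the ordinals $\alpha_\eta=\sup\operatorname{ran}h_\eta$ are below $\delta$. They are nondecreasing and cofinal in $\delta$.

For $\xi\in\operatorname{dom}h$, let $g(\xi)=\alpha_\eta$, where $\eta$ is least with $\xi\in\operatorname{dom}h_\eta$. Then $g\ge h$, so $g$ is cofinal.

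Given $\alpha<\delta$, choose $\eta_0$ with $\alpha_{\eta_0}\ge\alpha$. The set $g\cap(\lambda\times\alpha)$ is Δ₀-definable from $\langle h_\eta:\eta\le\eta_0\rangle$. So it lies in $\mathfrak A$, and hence in $Q$ by acceptability. Now apply (‡). ∎

**Proposition 4.4 (uniqueness).** If $M$ and $M'$ are minimal, there are cofinal elementary embeddings of $M$ and $M'$ into one small premouse.

*Proof.* Compare $M$ with $M'$. By symmetry, assume that $M$ iterates without dropping to $Q$, and that $Q$ is an initial segment of the last model of the tree on $M'$. Then $Q$ is stable, and it is firm by Lemma 4.2(b). Put $\delta=o(Q)$ and $\lambda=\lambda^Q$.

Let $R$ be the **first** model of the tree on $M'$ such that $R\Vert\delta=Q$. By (F4a), each extender used before $R$ has length less than $\delta$. These lengths are cardinals of $Q$, so they are at most $\lambda$. There are four cases.

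*Case 1: the branch to $R$ does not drop, and $o(R)=\delta$.* Then $R=Q$, and we are done.

*Case 2: the branch to $R$ does not drop, and $\delta<o(R)$ is a cardinal of $R$.* Let $j:M'\to R$ be the branch embedding. By Lemma 4.1, $U=\{Z:\lambda\in j(Z)\}$ is a measure of $M'$. Let $k:\operatorname{Ult}(M',U)\to R$ be the factor map. Its range contains $\lambda$, $\delta=\lambda^{+R}$, and all of $\operatorname{ran}j$.

By (F4c), each $\beta<\delta$ has the form $j(f)(a)$ with $a\in[\lambda]^{<\omega}$. Since $\delta$ is regular in $R$,
$$\beta\le\sup\bigl(\delta\cap\{j(f)(b):b\in[\lambda]^{<\omega}\}\bigr)<\delta.$$
This supremum belongs to $\operatorname{ran}k$. Thus $k$ maps $P=\operatorname{Ult}(M',U)|k^{-1}(\delta)$ cofinally and elementarily into $Q$. So $P$ is stable, and it is firm by Lemma 4.2(a). Since $P\sqsubset M'$, this contradicts the minimality of $M'$.

*Case 3: $\delta$ indexes an extender of $R$.* By (F5), Lemma 4.3 applies to $Q$ expanded by the amenable code of that extender. This contradicts the firmness of $Q$.

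*Case 4: none of the above.* If $\delta<o(R)$ and $\delta$ is not a cardinal of $R$, let $N$ be the least level of $R$ of height at least $\delta$ which projects to $\lambda$ or below. Otherwise the branch to $R$ drops, and we let $N=R$. In both situations, either $N=Q$ or $\delta$ is a cardinal of $N$.

By soundness in the first situation, and by (F4c) in the second, there is $k$ such that $N$ is $k$-sound and is the $r\Sigma_{k+1}$-hull of $\lambda$ and finitely many parameters. For the least such $k$ we have $\rho_k(N)>\lambda$, and so $\rho_k(N)\ge\delta$. The $k$-th reduct of $N$ is then an amenable structure extending $Q$, over which there is a Σ₁ partial map from $\lambda$ onto $\delta$. Lemma 4.3 again contradicts the firmness of $Q$. ∎

## 5. Canonical squares and the existence of a minimal mouse

A square sequence of length $o(M)$ is not an element of $M$. We therefore need a way to specify one which commutes with cofinal embeddings.

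Let $M$ be small and $\lambda^M<\alpha<o(M)$. Put $M^\alpha=\operatorname{Ult}_0(M\Vert\alpha,E)$ if $\alpha$ indexes an extender $E$ of $M$, and $M^\alpha=M$ otherwise. Let $G^M(\alpha)$ be the $<_{M^\alpha}$-least $\lambda^M$-square sequence of length $\alpha$ in $M^\alpha$, if there is one. The partial function $G^M$ is uniformly definable over $M$.

A **canonical square** for $M$ is a $\lambda^M$-square sequence $C$ of length $o(M)$ for which there is a club $Z\subseteq o(M)$ such that:

* all proper initial segments of $Z$ lie in $M$;
* $C{\restriction}\alpha=G^M(\alpha)$ for all $\alpha\in Z$.

**Lemma 5.1.**

(a) If $\operatorname{cf}o(M)>\omega$, then $M$ has at most one canonical square.

(b) If $C$ is a canonical square for $M$ and $j:M\to Q$ is cofinal and elementary, then $j(C):=\bigcup_\alpha j(C{\restriction}\alpha)$ is a canonical square for $Q$.

(c) In the situation of (b), write $\alpha^*=\sup j[\alpha]$. For limit ordinals $\alpha<\beta<o(M)$,
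$$\rho^C(\alpha,\beta)\le\rho^{j(C)}(\alpha^*,\beta^*)\le\rho^C(\alpha,\beta)+1.$$

(d) $K$ satisfies that $K|\gamma$ has a canonical square for every successor cardinal $\gamma$.

*Proof.* For (a), intersect the two witnessing clubs. For (b), use the club $\bigcup_\alpha j(Z\cap\alpha)$.

(c) By coherence, $j(C)_{\beta^*}=j(C_\beta)\cap\beta^*$. Since $j(C_\beta)$ is cofinal in $\beta^*$, the walks from $\beta^*$ and from $j(\beta)$ to $\alpha^*$ take the same first step. So we may start from $j(\beta)$.

Let $\beta=\beta_0>\dots>\beta_m=\alpha$ be the walk along $C$, and let $i<m$.

* If $C_{\beta_i}\cap\alpha$ is bounded in $\alpha$, the step from $j(\beta_i)$ towards $\alpha^*$ goes to $j(\beta_{i+1})$.
* If it is unbounded, then $i=m-1$ and the step goes to $\alpha^*$.

So exactly $m$ steps bring us to $\alpha^*$ or to $j(\alpha)$. If $\alpha^*<j(\alpha)$, then $\alpha^*\in j(C_\alpha)$, so at most one further step is needed.

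(d) Work in $K$, with $\gamma=\lambda^+$. By (F2), let $C$ be the $<_K$-least $\lambda$-square sequence of length $\gamma$. Choose a level $N$ containing $C$ with $\rho_\omega(N)=\gamma$.

For a club $Z$ of $\alpha\in(\lambda,\gamma)$, the full elementary hull of $\alpha\cup\{C\}$ in $N$ meets $\gamma$ in $\alpha$. Its transitive collapse $H$ has size $\lambda$ and $\rho_\omega(H)=\alpha$. By elementarity, $C{\restriction}\alpha$ is the $<_H$-least $\lambda$-square sequence of length $\alpha$. By (F3), $H$ is a level of $(K|\gamma)^\alpha$. Hence $C{\restriction}\alpha=G^{K|\gamma}(\alpha)$. Since $Z\in K$, its proper initial segments lie in $K|\gamma$. ∎

**Proposition 5.2 (existence).** There is a minimal $M$ with a canonical square.

*Proof.* Let $\lambda=\aleph_\omega$ and $\gamma=\aleph_{\omega+1}$, computed in $V$. By (F1), $\gamma=\lambda^{+K}$. Let $\mathcal K$ be the set of premice reachable from $K|\gamma$ by finitely many $\sqsubset$-descending steps. Both $\mathcal K$ and the relation $\sqsubset$ on it belong to $K$.

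*Step 1: properties of $\mathcal K$.* By induction, each member of $\mathcal K$ has the form $K'|\gamma'$. Here $K'$ is a finite iterated ultrapower of $K$ by internal countably complete ultrafilters, and $\gamma'$ is a successor cardinal of $K'$. So each member is small, and it has a canonical square by Lemma 5.1(d) and elementarity.

Inside $K$, countable completeness shows that every countable elementary substructure of $K'|\gamma'$ embeds elementarily into some $K|\gamma''$ with $\gamma''$ a successor cardinal. These levels are good in $V$, hence in $K$. So $K'|\gamma'$ is good in $K$, hence in $V$. By (F6), it is iterable.

An infinite $\sqsubset$-descending sequence in $K$ would give an internal linear iteration of $K$ by countably complete ultrafilters with ill-founded direct limit. Such iterations are always well-founded. So $\sqsubset$ is well-founded on $\mathcal K$ in $K$, and therefore in $V$.

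It now suffices to find one stable firm member of $\mathcal K$, because a $\sqsubset$-minimal such member is minimal.

*Step 2: a stable member.* Among the members of $\mathcal K$ with height $\gamma$ and largest cardinal $\lambda$, let $M$ be $\sqsubset$-minimal. In $M$, $\lambda$ is a strong limit cardinal. So $j_U[\lambda]\subseteq\lambda$ for each measure $U$ of $M$.

Suppose that $U$ witnesses instability. Then $j_U(\lambda)>\lambda$, so $\lambda$ has a successor cardinal in $\operatorname{Ult}(M,U)$. Every well-order $w\in M$ of $\lambda$ embeds into $j_U(w){\restriction}\lambda$, so this successor is at least $\gamma$. It equals $\gamma$, since $\gamma$ is a cardinal of $V$. Then $\operatorname{Ult}(M,U)|\gamma\sqsubset M$ contradicts the choice of $M$.

Thus $M$ is stable, and $j_U(\lambda)=\lambda$ for every measure $U$ of $M$.

*Step 3: this $M$ is firm.* Suppose $\langle U_\alpha:\alpha<\gamma\rangle$ is a collapsing system. Up to isomorphism, $M$ has at most $\lambda$ measures. So there is an unbounded $B\subseteq\gamma$ such that the $U_\alpha$ for $\alpha\in B$ are pairwise isomorphic in $M$. Let $\alpha_0=\min B$ and $U=U_{\alpha_0}$.

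A function mapping an ultrafilter to itself is the identity on a large set. Hence, for $\alpha\in B$, the projection $g\mapsto g\cap(\lambda\times\alpha_0)$ from $U_\alpha$ to $U$ is injective on a set in $U_\alpha$. Let $f_\alpha\in M$ be its inverse, and put $g_\alpha=[f_\alpha]_U$.

Each $g_\alpha$ is a partial function on $j_U(\lambda)=\lambda$. The inverses are unique modulo $U$, so for $\alpha<\beta$ in $B$,
$$g_\alpha=g_\beta\cap(\lambda\times j_U(\alpha)).$$
The sequence $\langle g_\alpha:\alpha\in B\rangle$ is not eventually constant, because $g_\alpha$ determines $U_\alpha$. Thus the domains of the $g_\alpha$ form an increasing $\gamma$-sequence of subsets of $\lambda$ which is not eventually constant. This is impossible, since $\gamma=\lambda^+$ in $V$. ∎

## 6. Proof of Theorem 1

Let $M$ be small, and let $\vec\gamma=\langle\gamma_i:i<\omega_1\rangle$ be increasing and cofinal in $o(M)$. Define $T(M,\vec\gamma)$ to be the set of measures of $M$ concentrating on partial functions from $\lambda^M$ to the ordinals. Order it by
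$$U<U'\iff U\ne U'\text{ and }U=U'{\restriction}\gamma_i\text{ for some }i.$$

For each $U$ there is a least $i(U)$ with $U=U{\restriction}\gamma_{i(U)}$, and $U<U'$ implies $i(U)<i(U')$. So $T(M,\vec\gamma)$ is a tree in which every node has countably many predecessors.

A collapsing system gives the uncountable chain $\{U_{\gamma_i}:i<\omega_1\}$. Conversely, an uncountable chain gives a collapsing system: let $U_\alpha$ be the eventual value of $U{\restriction}\alpha$ along the chain. Therefore **$M$ is firm if and only if $T(M,\vec\gamma)$ has no uncountable chain.**

Let $\varphi(n,\omega_1)$ assert that the following objects exist:

1. a stable small premouse $M$ and a rank function for $S(M,\omega_1)$;
2. an increasing cofinal sequence $\vec\gamma:\omega_1\to o(M)$, and a map $T(M,\vec\gamma)\to\omega$ which is injective on chains;
3. the transitive collapse of $\operatorname{Ult}(M,U)$ for each measure $U$ of $M$, and a collapsing system for each stable $N\sqsubset M$;
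4. a canonical square $C$ for $M$, with a witnessing club;
5. a club $E\subseteq o(M)$ such that $\rho^C(\alpha,\beta)>n$ for all $\alpha<\beta$ in $E$.

All the conditions on these objects are Δ₁, so $\varphi$ is Σ₁. Clauses 1–3 imply that $M$ is minimal.

**Proof of (a).** Take $M$ and $C$ from Proposition 5.2. Clauses 1, 3 and 4 hold, and they persist to ω₁-preserving extensions. Since $M$ is firm, $\operatorname{cf}o(M)>\omega$.

First force with $\operatorname{Add}(\omega,1)*\operatorname{Col}(\omega_1,o(M))$. This preserves $\omega_1$ and makes $\operatorname{cf}o(M)=\omega_1$. By Hamkins's Key Lemma [H], it adds no new sequence whose length has uncountable cofinality and whose proper initial segments all lie in $V$. Every proper initial segment of a collapsing system is computed in $M$ from a single measure. Hence $M$ remains firm.

Choose $\vec\gamma$. The tree $T(M,\vec\gamma)$ has no uncountable chain, so specializing it with finite conditions is ccc [BMR]. This gives clause 2.

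In the resulting model $M$ is still firm, so $C$ has no thread. Proposition 2.2 now gives clause 5 in a further ω₁-preserving extension.

**Proof of (b).** Suppose that $\varphi(n,\omega_1)$ holds for every $n$, with witnesses $M_n,C^n,E_n$. Each $M_n$ is minimal.

Fix $n$. By Proposition 4.4 there are cofinal elementary maps $i:M_0\to Q$ and $j:M_n\to Q$. Since $\operatorname{cf}o(Q)=\omega_1$, Lemma 5.1(a,b) gives $i(C^0)=j(C^n)$.

The maps $\alpha\mapsto\sup i[\alpha]$ and $\alpha\mapsto\sup j[\alpha]$ are increasing, continuous and cofinal on the limit ordinals. So there is a club $D_n\subseteq o(M_0)$ of limit ordinals such that each $\alpha\in D_n$ satisfies $\sup i[\alpha]=\sup j[\alpha']$ for some limit $\alpha'\in E_n$. For $\alpha<\beta$ in $D_n$, Lemma 5.1(c) gives
$$\rho^{C^0}(\alpha,\beta)+1\ \ge\ \rho^{i(C^0)}(\sup i[\alpha],\sup i[\beta])\ \ge\ \rho^{C^n}(\alpha',\beta')\ >\ n.$$

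Since $\operatorname{cf}o(M_0)=\omega_1$, there are $\alpha<\beta$ in $\bigcap_nD_n$. The natural number $\rho^{C^0}(\alpha,\beta)$ is then at least $n$ for every $n$, a contradiction. ∎

## 7. Proofs of Theorem 2 and Corollary 3

We use Woodin's theorem that collapsing a Woodin cardinal to $\omega$ forces lightface $\Delta^1_2$-determinacy (see [N] or [FWW]).

**Proof of Theorem 2.** By Theorem 1, it remains to obtain the consistency of MP(ω) from a Woodin cardinal. The method is the cone argument of [FWW]. We give the details to show that no further large cardinal is needed.

Work in ZFC + $\Delta^1_2$-determinacy. Fix finitely many instances of MP(ω) and a sufficiently large finite fragment $T$ of ZFC. By compactness, it suffices to find a model of $T$ and these instances.

Call $\theta$ *$T$-large* if $\theta=\beth_\theta$ and every poset in $V_\theta$ forces that $L_\theta[w]\models T$ for all reals $w$. By reflection, ZFC proves that such $\theta$ exist. For a real $z$, define:

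* $N(z)$, the least $L_\beta[z]$ satisfying ZFC⁻ + "there is a $T$-large cardinal";
* $\theta(z)$, the least $T$-large cardinal of $N(z)$;
* $W(z)=L_{\theta(z)}[z]$, a countable model of $T$.

For each sentence $\sigma$, the set $\{z:W(z)\models\sigma\}$ is $\Delta^1_2$ and Turing invariant. By Martin's cone theorem, there is $x$ such that $W(y)\equiv W(x)$ for all $y\ge_Tx$. Write $N(x)=L_\beta[x]$ and $\theta=\theta(x)$.

Suppose $y\ge_Tx$ and $L_\theta[y]$ is a set-generic extension of $W(x)$. Then $L_\beta[y]$ is the corresponding extension of $N(x)$, and $\theta$ remains $T$-large in it. Conversely, if $\theta'$ is $T$-large in some $L_{\beta'}[y]\models\mathrm{ZFC}^-$, then it is $T$-large in the inner model $L_{\beta'}[x]$. Hence $W(y)=L_\theta[y]$.

Now suppose that an ω₁-preserving extension of $W(x)$ makes $\psi(n)$ true in all further such extensions. Collapse a large enough cardinal to $\omega_1$ by σ-closed forcing, so that the universe has the form $L[B]$ with $B\subseteq\omega_1$. Since $\omega_1=\omega_1^{L[x]}$ there, we can code $B$ by a real $r$, using ccc almost disjoint coding relative to a family in $L[x]$.

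The resulting model is $L_\theta[x\oplus r]=W(x\oplus r)$, and it satisfies $\psi(n)$. Therefore $W(x)\models\psi(n)$. ∎

**Proof of Corollary 3.** Let $V$ satisfy SIMH for ω₁. A Σ₁ statement about ω₁ which is true in an ω₁-preserving generic extension holds in an inner model of $V$, and hence in $V$. So $V\models\mathrm{LA}(\omega_1)$, and Theorem 1 gives an inner model with a Woodin cardinal.

After collapsing that cardinal, we obtain an outer model of $V$ with an inner model of $\Delta^1_2$-determinacy. If $V$ satisfies the full SIMH, then by its parameter-free case, $V$ itself has an inner model $W$ of ZFC + $\Delta^1_2$-determinacy.

By Shoenfield absoluteness, a pair of formulas defining a $\Delta^1_2$ set in $V$ also defines one in $W$. Being a winning strategy for the associated game is a $\Pi^1_2$ property. So the winning strategy in $W$ also wins in $V$. ∎

## References

* [BHK] J. Baumgartner, L. Harrington, E. Kleinberg, *Adding a closed unbounded set*, J. Symbolic Logic 41 (1976).
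* [BMR] J. Baumgartner, J. Malitz, W. Reinhardt, *Embedding trees in the rationals*, Proc. Nat. Acad. Sci. USA 67 (1970).
* [CS] B. Claverie, R. Schindler, *Woodin's axiom (∗), bounded forcing axioms, and precipitous ideals on ω₁*, J. Symbolic Logic 77 (2012).
* [F] S.-D. Friedman, *Internal consistency and the inner model hypothesis*, Bull. Symbolic Logic 12 (2006).
* [FWW] S.-D. Friedman, P. Welch, W. H. Woodin, *On the consistency strength of the inner model hypothesis*, J. Symbolic Logic 73 (2008), 391–400.
* [Fu] G. Fuchs, *λ-structures and s-structures: translating the models*, and *λ-structures and s-structures: translating the iteration strategies*, Ann. Pure Appl. Logic 162 (2011).
* [GL] T. Gappo, A. Lietz, *Separating Maximality Principles*, arXiv:2508.16506.
* [H] J. D. Hamkins, *Gap forcing*, Israel J. Math. 125 (2001).
* [JS] R. Jensen, J. Steel, *K without the measurable*, J. Symbolic Logic 78 (2013), 708–734.
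* [MS] W. Mitchell, J. Steel, *Fine Structure and Iteration Trees*, Lecture Notes in Logic 3, 1994.
* [N] I. Neeman, *Determinacy in L(ℝ)*, Handbook of Set Theory, 2010.
* [SZ] E. Schimmerling, M. Zeman, *Square in core models*, Bull. Symbolic Logic 7 (2001); *Characterization of $\square_\kappa$ in core models*, J. Math. Logic 4 (2004).
* [SS] S. Shelah, L. Stanley, *The combinatorics of combinatorial coding by a real*, J. Symbolic Logic 60 (1995).
* [S1] J. Steel, *An outline of inner model theory*, Handbook of Set Theory, 2010.
* [S2] J. Steel, *Projectively well-ordered inner models*, Ann. Pure Appl. Logic 74 (1995).
* [T] S. Todorcevic, *Walks on Ordinals and Their Characteristics*, Birkhäuser, 2007.
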